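\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of discretization in Orlicz spaces]
{A short proof of sampling discretization in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kosov and Tikhonov on
sampling discretization of Orlicz norms. One argument covers all growth
exponents $p\ge1$, without covering numbers, symmetrization, or theorems on
suprema of random processes. It also needs fewer points: the dependence on the
accuracy becomes $\varepsilon^{-2}$, and for $p<2$ one logarithmic factor
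remains in place of three.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Let $\mu$ be a Borel probability measure on a compact set
$\Omega\subset\mathbb{R}^d$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$
and $\|\cdot\|_\infty$ for the norm of $C(\Omega)$. A nondecreasing function
$\Phi\colon[0,\infty)\to[0,\infty)$ and points
${\bf x}=(x_1,\ldots,x_m)\in\Omega^m$, not necessarily distinct, define the
integral and the discrete Luxemburg functionals
\begin{align*}
\|f\|_\Phi&:=\inf\Bigl\{t>0\colon\int_\Omega\Phi(|f|/t)\,d\mu\le1\Bigr\},\\
\|f\|_{\Phi,{\bf x}}&:=
\inf\Bigl\{t>0\colon\frac1m\sum_{j=1}^m\Phi(|f(x_j)|/t)\le1\Bigr\}.
\end{align*}
This note concerns the following question:
{\it Given an $N$-dimensional subspace $X_N\subset C(\Omega)$, how many points
does it take to make these two functionals almost equal on $X_N$?}

For $\Phi(t)=t^p$ this is the Marcinkiewicz discretization problem. Its history
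and its connection with embeddings into $\ell_p^m$ are described in the surveys
\cite{DKT} and \cite{KKLT}. The usual hypothesis on the subspace is the
Nikolskii inequality
\begin{equation}\label{eq-Nik}
\|f\|_\infty\le H\|f\|_2\quad\forall f\in X_N.
\end{equation}

\vskip .1in
\noindent
{\bf The Kosov--Tikhonov theorem.}
Our purpose is to give a simple proof of the following result
\cite[Theorem 1.1]{KT}.

\begin{theorem}\label{T-KT}
Let $1\le p\le q<\infty$ and $\varepsilon\in(0,1)$. Suppose that $\Phi$
vanishes exactly at $0$, that $\Phi(t)t^{-p}$ is nondecreasing, and that
$\Phi(t)t^{-q}$ is nonincreasing. If $X_N$ satisfies \eqref{eq-Nik} with
$H=\sqrt{BN}$, then for some
$$
m\le C_{\Phi,\varepsilon}\,
\Phi\bigl((BN)^{\frac1{\min\{p,2\}}}\bigr)(\log 2BN)^3
$$
and some ${\bf x}\in\Omega^m$ one has
$$
(1-\varepsilon)\|f\|_\Phi\le\|f\|_{\Phi,{\bf x}}\le(1+\varepsilon)\|f\|_\Phi
\quad\forall f\in X_N.
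$$
\end{theorem}

Theorems 3.1 and 3.2 of \cite{KT} are more precise: they specify the dependence
on $\varepsilon$ and only ask $\Phi(t)t^{-p}$ to be almost increasing.
Theorem~\ref{T-main} below contains all three statements.

\vskip .1in
\noindent
{\bf Earlier proofs.}
The only proof for general $\Phi$ that we know of is the original one. It
starts from an inequality of Gu\'edon, Mendelson, Pajor, and Tomczak-Jaegermann
\cite{GMPT}, which rests on symmetrization and generic chaining. Dudley's bound
and the decay of entropy numbers in finite dimension then reduce the problem to
entropy estimates, and there the proof splits into three cases. For $p\ge2$ it
uses the dual Sudakov inequality, and for $1<p<2$ an estimate from \cite{Kos}.
For $p=1$ it uses an estimate from \cite{DPSTT} and two rounds of sampling.

More is now known for the powers $\Phi(t)=t^p$. For $p\le2$, Dai and Kosov
\cite{DK1} showed that $O(BN\log2N)$ random points suffice, by lifting to spaces
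of homogeneous polynomials and applying matrix concentration. In \cite{DK2} they
removed the logarithm for specially selected points. For $p>2$, Dai, Kosov, and
Murasko \cite{DKM} obtained sharp bounds for random points by generic chaining
and entropy estimates for operators. These theorems do not cover a general
$\Phi$.

\vskip .1in
\noindent
{\bf The new proof.}
We observe a function $f$ from the unit ball through Gaussian noise, halve the
noise at each new observation, and stop at a random time. The last two
observations, after soft thresholding, give an unbiased estimate of
$\Phi(|f(x)|)$ at every point $x$. One lemma about complex numbers shows that
this estimate has a controlled second moment, and that the record of
observations has small relative entropy with respect to a distribution that does
not depend on $f$. Jensen's inequality then gives the discretization for all $f$
at once. A telescoping sum over dyadic scales is all that remains of chaining.
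There are no cases in $p$, and none of the results cited in this paper is used
without proof.

The separate devices are known. Lemma~\ref{L-change} is a PAC-Bayesian
inequality in the sense of McAllester \cite{McA}. Such inequalities were used
with Gaussian perturbations by Langford and Shawe-Taylor \cite{LS}, and were
applied to sums of random matrices and tensors in, e.g., \cite{CG} and
\cite{Zh}. The works closest to ours in method are those of Audibert and
Bousquet \cite{AB}, who combined these inequalities with chaining, and of Zhou,
Tian, and Liu \cite{ZTL}, who replaced nested partitions by a sequence of random
approximations. Lemma~\ref{L-soft} is based on the thresholding estimate of
Donoho and Johnstone \cite{DJ}. Removing a bias by picking a random term of a
telescoping series is a Monte Carlo technique; see Rhee and Glynn \cite{RG}. The
elementary estimates for $\Phi$ and for the unit ball, and the final passage to
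Luxemburg functionals, follow \cite[Sections 2.2 and 3.2]{KT}. Our contribution
is the construction in Proposition~\ref{P-key}, where the same thresholded
observation serves both to estimate $\Phi(|f|)$ and to predict the next
observation.

\vskip .1in
\noindent
{\bf Structure of the paper and notation.}
Section~\ref{sect2} contains the two lemmas. In Section~\ref{sect3} we state
the precise theorem, compare it with the results of \cite{KT}, and prove it.
Subspaces may be real or complex. We write $\log$ for the binary and $\ln$ for
the natural logarithm, and $\nu:=\frac1m\sum_{j=1}^m\delta_{x_j}$ for the
empirical measure of ${\bf x}$.

\section{Preliminaries: thresholding and change of measure}\label{sect2}

\subsection{Assumptions on $\Phi$}
From now on, $\Phi\colon[0,\infty)\to[0,\infty)$ is nondecreasing, vanishes
exactly at $0$, and satisfies
\begin{equation}\label{eq-Phi}
\frac{\Phi(u)}{u^p}\le a\,\frac{\Phi(v)}{v^p},\qquad
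\frac{\Phi(v)}{v^q}\le\frac{\Phi(u)}{u^q}\qquad(0<u\le v)
\end{equation}
for some $1\le p\le q<\infty$ and $a\ge1$. In the terminology of \cite{KT},
these are the ${\bf\Phi}$-functions of class
${\rm(aInc)}_p\cap{\rm(Dec)}_q$. The first inequality remains true, with the
same $a$, when $p$ is decreased. We denote by $a_1\in[1,a]$ its best constant
for the exponent $1$.

By the second inequality in \eqref{eq-Phi} and Bernoulli's inequality,
\begin{equation}\label{eq-Lip}
0\le\Phi(v)-\Phi(u)\le\Phi(v)\bigl(1-(u/v)^q\bigr)
\le q\,\frac{\Phi(v)}{v}\,(v-u)\qquad(0\le u<v).
\end{equation}
In particular, $\Phi$ is Lipschitz on each interval $[0,M]$ with constant
$aq\Phi(M)/M$.

\subsection{Gaussian noise in $X_N$}
Assume \eqref{eq-Nik}. For an $L^2(\mu)$-orthonormal basis $e_1,\ldots,e_N$ of
$X_N$, put
$$
h(x):=\Bigl(\sum_{i=1}^N|e_i(x)|^2\Bigr)^{1/2}
=\max\{|f(x)|\colon f\in X_N,\ \|f\|_2\le1\}.
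$$
Then $h\le H$ and $\int h^2\,d\mu=N$, so that $H^2\ge N$.

We regard $X_N$ as a real Euclidean space with the norm $\|\cdot\|_2$ and let
$G$ be a standard Gaussian vector in it. The real and imaginary parts of $G(x)$
are centered Gaussian variables with variances at most $h(x)^2$. So, if
$h(x)>0$ and $W:=|G(x)|/h(x)$, the Cauchy--Schwarz inequality gives
$\E e^{W^2/8}\le\sqrt2$. Since $te^{-t/8}$ decreases for $t\ge8$, it follows
that
\begin{equation}\label{eq-tail}
\E\bigl[(W/L)^2\,{\bf1}_{\{W>L\}}\bigr]\le\sqrt2\,e^{-L^2/8}
\qquad(L\ge\sqrt8).
\end{equation}

\subsection{Soft thresholding}
For $t\ge0$, let $S_t\colon\mathbb{C}\to\mathbb{C}$ move each point the distance
$t$ towards the origin, stopping there if it is reached. That is, $S_t(0):=0$
and $S_t(z):=(1-t/|z|)_+\,z$ for $z\ne0$. Thus
$$
|S_t(z)-z|\le t,\qquad|S_t(z)|=(|z|-t)_+.
$$

\begin{lemma}\label{L-soft}
Let $1\le s<2$, $s\le p$, $0<\tau\le M$, and
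$\varphi:=\Phi(\min\{|\cdot|,M\})$. Let $\xi_0,\xi_1,\ldots$ be complex random
variables with $\E\bigl[|\xi_k|^2{\bf1}_{\{|\xi_k|>1\}}\bigr]\le\theta$. For
$z\in\mathbb{C}$ with $|z|\le\tau$, put $t_k:=2^{-k}\tau$ and
$z_k:=S_{t_k}(z+t_k\xi_k)$. Then
\begin{align}
\sum_{k\ge0}2^{(2-s)k}\,\E|z_k-z|^2
&\le\frac{16}{2-s}\bigl(|z|^s\tau^{2-s}+\theta M^2\bigr),\label{eq-soft1}\\
\sum_{k\ge0}2^{sk}\,\E|\varphi(z_k)-\varphi(z)|^2
&\le\frac{16a^2q^2}{2-s}\,\Phi(M)\bigl(\Phi(|z|)+\theta\Phi(M)\bigr).
\label{eq-soft2}
\end{align}
\end{lemma}

\begin{proof}
We always have $|z_k-z|\le t_k(1+|\xi_k|)$. If $|\xi_k|>1$, this is at most
$2t_k|\xi_k|$. If $|\xi_k|\le1$, then also $|z_k|\le|z|$, and so
$|z_k-z|\le2\min\{|z|,t_k\}$. To estimate $\varphi(z_k)-\varphi(z)$, we use the
Lipschitz constant $aq\Phi(M)/M$ in the first case, and \eqref{eq-Lip} with
$v=|z|$ in the second. This gives
\begin{align*}
\E|z_k-z|^2&\le4\min\{|z|,t_k\}^2+4\theta t_k^2,\\
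\E|\varphi(z_k)-\varphi(z)|^2
&\le4q^2\frac{\Phi(|z|)^2}{|z|^2}\min\{|z|,t_k\}^2
+4a^2q^2\frac{\Phi(M)^2}{M^2}\,\theta t_k^2,
\end{align*}
where the terms with the minimum are absent if $z=0$.

Since $1-2^{-t}\ge t/2$ on $[0,1]$, a geometric series with ratio $2^{s-2}$ or
$2^{-s}$ sums to at most $2/(2-s)$ times its largest term. Hence, for
$\alpha\in\{2-s,s\}$,
$$
\sum_{k\ge0}2^{\alpha k}\min\{|z|,t_k\}^2
\le\frac{4|z|^{2-\alpha}\tau^\alpha}{2-s},\qquad
\sum_{k\ge0}2^{\alpha k}t_k^2\le\frac{2M^2}{2-s}.
$$
Here the first sum was split into the parts $t_k\ge|z|$ and $t_k<|z|$, each
geometric with terms at most $|z|^{2-\alpha}\tau^\alpha$. Taking $\alpha=2-s$
gives \eqref{eq-soft1}. Taking $\alpha=s$ gives \eqref{eq-soft2}, because
$\Phi(|z|)(\tau/|z|)^s\le a\Phi(\tau)\le a\Phi(M)$ by \eqref{eq-Phi}.
\end{proof}

\subsection{Change of measure}
Let $(\mathcal{Y},dy)$ be a $\sigma$-finite measure space and let $\pi$ be a
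positive probability density on it. If a random element $Y$ of $\mathcal{Y}$ has
a positive density $\rho$, its relative entropy with respect to $\pi$ is
$$
I(Y):=\E\ln\frac{\rho(Y)}{\pi(Y)}.
$$
The expectation is well defined, possibly $+\infty$, since the negative part of
the logarithm is at most $\pi(Y)/\rho(Y)$, which has mean $1$.

\begin{lemma}\label{L-change}
Let $\psi\colon\mathcal{Y}\times\Omega\to\mathbb{R}$ be measurable, with
$\psi(y,\cdot)$ bounded for each $y$. Let $\lambda>0$, $\delta\in(0,1)$, and let
$x_1,\ldots,x_m$ be independent points with distribution $\mu$. With probability
at least $1-\delta$, the sample has the following property. For every $Y$ with a
positive density such that $I(Y)<\infty$ and $V(x):=\E\psi(Y,x)^2$ is bounded,
the function $U(x):=\E\psi(Y,x)$ satisfies
$$
\Bigl|\int U\,d\nu-\int U\,d\mu\Bigr|
\le\lambda\int V\,d(\nu+\mu)+\frac{I(Y)+\ln(2/\delta)}{\lambda m}.
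$$
\end{lemma}

\begin{proof}
For all real $t$ we have $e^{t-t^2}\le1+t+t^2$. Indeed, $e^t\le1+t+t^2$ for
$t\le1$, and $e^{t-t^2}\le1$ for $t>1$. Put $g_y:=\lambda\psi(y,\cdot)$ and
$$
Z(y):=\sum_{j=1}^m\bigl(g_y(x_j)-g_y(x_j)^2\bigr)-m\int(g_y+g_y^2)\,d\mu.
$$
Since
$\int e^{g_y-g_y^2}\,d\mu\le1+\int(g_y+g_y^2)\,d\mu\le\exp\int(g_y+g_y^2)\,d\mu$,
independence gives $\E_{\bf x}e^{Z(y)}\le1$ for each $y$. By Fubini's theorem
and Markov's inequality, with probability at least $1-\delta/2$,
$$
\int_{\mathcal{Y}}e^{Z(y)}\pi(y)\,dy\le2/\delta.
$$
This event does not involve $Y$. Fix a sample in it. For every $Y$ as in the
statement, Jensen's inequality gives
$$
\E Z(Y)-I(Y)=\E\ln\frac{e^{Z(Y)}\pi(Y)}{\rho(Y)}
\le\ln\int_{\mathcal{Y}}e^{Z(y)}\pi(y)\,dy\le\ln(2/\delta).
$$
As $\E Z(Y)=\lambda m\int U\,d(\nu-\mu)-\lambda^2m\int V\,d(\nu+\mu)$, this is
the required bound for $\int U\,d(\nu-\mu)$. The same argument applied to
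$-\psi$ bounds its negative.
\end{proof}

\section{Discretization with equal weights for all $p\ge1$}\label{sect3}

\subsection{Main theorem and discussion}
Put
$$
r:=\min\{p,2\},\qquad\kappa:=\min\Bigl\{\frac1{2-r},\,\log2N\Bigr\},
$$
with $1/0=\infty$. Thus $1\le\kappa\le\log2N$, and for $p<2$ the number $\kappa$
is bounded independently of $N$. Let
$$
F:=\Bigl\{f\in X_N\colon\int_\Omega\Phi(|f|)\,d\mu\le1\Bigr\}.
$$

\begin{theorem}\label{T-main}
Let $\Phi$ satisfy \eqref{eq-Phi}. There is a constant $C$, depending only on
$a$, $q$, and $\Phi(1)$, with the following property. Suppose that $X_N$
satisfies \eqref{eq-Nik}, that $\varepsilon,\delta\in(0,1)$, and that
\begin{equation}\label{eq-m}
m\ge C\varepsilon^{-2}\kappa^2\,\Phi\bigl(H^{2/r}\bigr)\log(2H^2/\delta).
\end{equation}
Then, with probability at least $1-\delta$, independent points $x_1,\ldots,x_m$
with distribution $\mu$ satisfy
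\begin{equation}\label{eq-modular}
\Bigl|\frac1m\sum_{j=1}^m\Phi(|f(x_j)|)-\int_\Omega\Phi(|f|)\,d\mu\Bigr|
\le\varepsilon\quad\forall f\in F
\end{equation}
and
\begin{equation}\label{eq-norm}
a_1^{-1}(1-\varepsilon)\|f\|_\Phi\le\|f\|_{\Phi,{\bf x}}
\le a_1(1+\varepsilon)\|f\|_\Phi\quad\forall f\in X_N.
\end{equation}
\end{theorem}

Take $\delta=1/2$ and recall that $\kappa\le\log2N\le\log2H^2$. For $a=a_1=1$
and $H^2=BN$, the least $m$ allowed by \eqref{eq-m} gives Theorem~\ref{T-KT}.

Theorem 3.1 of \cite{KT} asserts the existence of points with \eqref{eq-norm}
when $p>1$, $\varepsilon\le1/2$, and
$$
m\ge C_{\Phi,p}\,\varepsilon^{-2}(\log\varepsilon^{-1})^{r/2}\,
\Phi\bigl(H^{2/r}\bigr)(\log2N)^2\log2H^2.
$$
Theorem 3.2 there treats $p=1$. It provides one $m$ of at most this order, with
$\log\varepsilon^{-1}$ to the first power, and it has $a_1^2$ in place of $a_1$.
Both theorems follow from Theorem~\ref{T-main}. Moreover, the logarithm of
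$\varepsilon^{-1}$ is never needed, and the factor $(\log2N)^2$ is not needed
for $p<2$.

\begin{example}
The model function of \cite{KT} is
$$
\Phi(t)=t^p\frac{(\ln(e+t))^\alpha}{(\ln(e+t^{-1}))^\beta},
\qquad\alpha,\beta\ge0.
$$
Since $p\le t\Phi'(t)/\Phi(t)\le p+\alpha+\beta$, it satisfies \eqref{eq-Phi}
with $a=1$ and $q=p+\alpha+\beta$. For $1\le p<2$ and $H^2=BN$, it is enough to
take
$$
m\ge C_{p,\alpha,\beta}\,\varepsilon^{-2}BN(\log2BN)^{\alpha+1}.
$$
For $\alpha=\beta=0$ and fixed $B$ this is the order $N\log N$ first obtained
for $1<p<2$ in \cite{DK1}. The constant in \cite{DK1}, unlike ours, stays
bounded as $p\to2$.
\end{example}

\subsection{Proof of Theorem \ref{T-main}: the key step}
Set
$$
R:=\Bigl(1+\frac a{\Phi(1)}\Bigr)^{1/r},\qquad M:=RH^{2/r},\qquad K:=\Phi(M).
$$

\begin{proposition}\label{P-key}
There are $\mathcal{Y}$, $\pi$, and $\psi$ as in Lemma~\ref{L-change} such that,
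for each $f\in F$, some random element $Y$ of $\mathcal{Y}$ with a positive
density satisfies
\begin{itemize}
\item[(i)] $\E\psi(Y,x)=\Phi(|f(x)|)$ for all $x\in\Omega$;
\item[(ii)] $\E\psi(Y,x)^2\le160a^2q^2\kappa K\bigl(\Phi(|f(x)|)+1\bigr)$ for
all $x\in\Omega$;
\item[(iii)] $I(Y)\le768\,\kappa\ln3K$.
\end{itemize}
\end{proposition}

\begin{proof}
Put
$$
s:=2-1/\kappa,\qquad D:=M/H,\qquad\tau(x):=Dh(x).
$$
By the definition of $\kappa$, we have $1\le s<2$ and $0\le r-s\le1/\log2N$.

\smallskip
{\it Step 1: the size of $f\in F$.}
By \eqref{eq-Phi}, $t^r\le a\Phi(t)/\Phi(1)$ for $t\ge1$. This gives
$\|f\|_r\le R$ and, on taking $t=M$, also $K\ge H^2\ge1$. From
$$
\|f\|_2^2\le\|f\|_\infty^{2-r}\|f\|_r^r\le(H\|f\|_2)^{2-r}R^r
$$
we get $\|f\|_2\le D$. Hence $|f|\le\tau\le M$ on $\Omega$. Since
$\int|f|^r\tau^{2-r}\,d\mu\le R^rM^{2-r}=D^2$ and $\int\tau^2\,d\mu=D^2N$,
H\"older's inequality gives
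\begin{equation}\label{eq-Holder}
\int|f|^s\tau^{2-s}\,d\mu
=\int\bigl(|f|^r\tau^{2-r}\bigr)^{s/r}(\tau^2)^{1-s/r}\,d\mu
\le D^2N^{1-s/r}\le2D^2.
\end{equation}

\smallskip
{\it Step 2: the construction.}
Let $L:=(8\ln3K)^{1/2}$. For $k\ge1$, define noise levels and probabilities by
$$
\sigma_k:=2^{-k}D/L,\qquad w_k:=(2^s-1)2^{-sk}.
$$
Note that $w_k\ge2^{-sk}$ and $\sum_{k>i}w_k=2^{-si}$ for $i\ge0$. Let
$\gamma_k$ be the density of $\sigma_kG$ on $X_N$; it is proportional to
$\exp(-\|\cdot\|_2^2/(2\sigma_k^2))$. Let $P$ be the orthogonal projection of
$L^2(\mu)$ onto $X_N$. For $k\ge0$, define the continuous map
$T_k\colon X_N\to C(\Omega)$ by
$$
(T_kg)(x):=S_{2^{-k}\tau(x)}\bigl(g(x)\bigr).
$$

Let $\mathcal{Y}$ be the disjoint union of the spaces $(X_N)^k$, $k\ge1$, each
with its Lebesgue measure. For $y=(y_1,\ldots,y_k)\in\mathcal{Y}$, put $y_0:=0$
and
\begin{align*}
\psi(y,x)&:=\frac1{w_k}\Bigl[\varphi\bigl((T_ky_k)(x)\bigr)
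-\varphi\bigl((T_{k-1}y_{k-1})(x)\bigr)\Bigr],\\
\pi(y)&:=w_k\prod_{i=1}^k\gamma_i\bigl(y_i-PT_{i-1}y_{i-1}\bigr),
\end{align*}
where $\varphi=\Phi(\min\{|\cdot|,M\})$. Then $|\psi(y,\cdot)|\le K/w_k$.
Integrating successively in $y_k,\ldots,y_1$ and summing over $k$ shows that
$\pi$ is a probability density. None of these objects depends on $f$.

Now fix $f\in F$. Let $G_1,G_2,\ldots$ be independent copies of $G$, and let $n$
be independent of them and equal to $k$ with probability $w_k$. Put
$$
Y_0:=0,\qquad Y_k:=f+\sigma_kG_k\quad(k\ge1),\qquad Y:=(Y_1,\ldots,Y_n).
$$
The density of $Y$ is $\rho(y)=w_k\prod_{i=1}^k\gamma_i(y_i-f)$. Write
$f_k:=T_kY_k$, so that $f_0=0$.

If $\tau(x)>0$, then $f_k(x)$ is the variable $z_k$ of Lemma~\ref{L-soft} with
$$
z=f(x),\qquad\tau=\tau(x),\qquad\xi_0=-\frac{f(x)}{\tau(x)},\qquad
\xi_k=\frac{G_k(x)}{Lh(x)}\quad(k\ge1).
$$
Since $|\xi_0|\le1$, estimate \eqref{eq-tail} and the choice of $L$ allow us to
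take $\theta=1/K$. If $\tau(x)=0$, then $f(x)=f_k(x)=0$. Therefore
\eqref{eq-soft2} gives, for every $x\in\Omega$,
\begin{equation}\label{eq-A}
\sum_{k\ge0}2^{sk}\,\E\bigl|\varphi(f_k(x))-\Phi(|f(x)|)\bigr|^2
\le16a^2q^2\kappa K\bigl(\Phi(|f(x)|)+1\bigr).
\end{equation}
Integrating \eqref{eq-soft1} over $\Omega$ and using \eqref{eq-Holder} and
$M^2/K\le M^2/H^2=D^2$, we also get
\begin{equation}\label{eq-B}
\sum_{k\ge0}2^{(2-s)k}\,\E\|f_k-f\|_2^2\le48\kappa D^2.
\end{equation}

\smallskip
{\it Step 3: the two moments.}
Conditioning on $n$, we find
$$
\E\psi(Y,x)^2
=\sum_{k\ge1}\frac1{w_k}\,\E\bigl|\varphi(f_k(x))-\varphi(f_{k-1}(x))\bigr|^2.
$$
Add and subtract $\Phi(|f(x)|)$ in each difference. As $1/w_k\le2^{sk}$, the sum
is at most $2(1+2^s)\le10$ times the left-hand side of \eqref{eq-A}. This proves
(ii). In particular, $\psi(Y,x)$ is integrable, and
$$
\E\psi(Y,x)=\sum_{k\ge1}\E\bigl[\varphi(f_k(x))-\varphi(f_{k-1}(x))\bigr]
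=\lim_{k\to\infty}\E\varphi(f_k(x))=\Phi(|f(x)|),
$$
again by \eqref{eq-A}. This proves (i).

\smallskip
{\it Step 4: the relative entropy.}
Let $d_i:=f-Pf_{i-1}=P(f-f_{i-1})$. Then
$$
\ln\frac{\rho(Y)}{\pi(Y)}
=\sum_{i=1}^n\frac{\|\sigma_iG_i+d_i\|_2^2-\|\sigma_iG_i\|_2^2}{2\sigma_i^2}.
$$
The vector $G_i$ is centered and independent of $d_i$. So the $i$-th numerator
has mean $\E\|d_i\|_2^2\le\E\|f-f_{i-1}\|_2^2$. The event $\{n\ge i\}$ is
independent of this numerator and has probability $2^{-s(i-1)}$. Hence, by
\eqref{eq-B},
\begin{align*}
I(Y)&\le\sum_{i\ge1}2^{-s(i-1)}\,\frac{\E\|f-f_{i-1}\|_2^2}{2\sigma_i^2}\\
&=\frac{2L^2}{D^2}\sum_{k\ge0}2^{(2-s)k}\,\E\|f-f_k\|_2^2\le96\kappa L^2,
\end{align*}
which is (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T-main}: conclusion}
Apply Lemma~\ref{L-change} to $\mathcal{Y}$, $\pi$, $\psi$ from
Proposition~\ref{P-key}, with
$$
\lambda:=\frac{\varepsilon}{1600a^2q^2\kappa K},
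$$
and fix a sample with the property stated in the lemma. Let $f\in F$, and let
$\eta$ be the left-hand side of \eqref{eq-modular}. Since
$\int(\Phi(|f|)+1)\,d(\nu+\mu)\le4+\eta$, properties (i)--(iii) give
$$
\eta\le\frac{\varepsilon}{10}(4+\eta)
+\frac{768\kappa\ln3K+\ln(2/\delta)}{\lambda m}.
$$
By \eqref{eq-Phi}, $K\le R^q\Phi(H^{2/r})\le R^q\Phi(1)H^{2q}$, and
$R\le1+a/\Phi(1)$. So \eqref{eq-m}, with $C$ large enough in terms of $a$, $q$,
and $\Phi(1)$, makes the last fraction at most $\varepsilon/2$. Then
$\eta\le\frac9{10}\varepsilon+\frac1{10}\eta$, that is, $\eta\le\varepsilon$.
This proves \eqref{eq-modular}.

It remains to deduce \eqref{eq-norm}. For a nonzero $f\in X_N$, the function
$c\mapsto\int\Phi(c|f|)\,d\mu$ is continuous and nondecreasing, vanishes at $0$,
and tends to infinity. By homogeneity we may thus assume that $\|f\|_\Phi=1$,
and then $\int\Phi(|f|)\,d\mu=1$. By \eqref{eq-modular},
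$$
1-\varepsilon\le\int\Phi(|f|)\,d\nu\le1+\varepsilon.
$$
The definition of $a_1$ gives $c\,\Phi(t)\le\Phi(a_1ct)$ for $c\ge1$ and
$t\ge0$. Consequently,
$$
\int\Phi\Bigl(\frac{|f|}{a_1(1+\varepsilon)}\Bigr)\,d\nu\le1,
\qquad
\int\Phi(a_1c|f|)\,d\nu>1\quad\text{for all }c>\frac1{1-\varepsilon}.
$$
These inequalities give
$a_1^{-1}(1-\varepsilon)\le\|f\|_{\Phi,{\bf x}}\le a_1(1+\varepsilon)$.
\qed

\end{document}
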